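\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\def\tina{{\mbox{\tiny\normalfont TINA}}}
\def\ctin{{\mbox{\tiny\normalfont CTIN}}}
\def\tin{{\mbox{\tiny\normalfont TIN}}}
\def\sls{{\mbox{\tiny\normalfont SLS}}}
\def\bc{{\mbox{\tiny\normalfont BC}}}
\def\ic{{\mbox{\tiny\normalfont IC}}}

\title{Power Control from Entropies\\ -- A Short Proof of the Extremal GDoF Gain of Transmitter Cooperation over TIN}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chan, Wang and Jafar studied the largest factor by which transmitter cooperation can improve on power control and treating interference as noise (TIN) in a $K$ user network. Measured in generalized degrees of freedom (GDoF) under finite precision channel knowledge at the transmitters, they found it to be $3/2$ in the TIN regime, $2-1/K$ in the CTIN regime, and $\Theta(\log K)$ in the SLS regime. We give a short proof. Given any cooperative code, we run TIN with each user's received power level equal to the entropy of its received signal under that code. The resulting signal to interference exponents also bound the information lost when one receiver takes over the messages of another. Removing the receivers one at a time then shows that the gain in the SLS regime is at most $1+\frac12+\cdots+\frac1K$, which improves the original bound $2+\log_2(K-1)$. The proof starts from the same aligned images inequality as the original, but needs no polyhedral description of TIN, linear programming duality, cyclic partitions, or merging of cycles.
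\end{abstract}

\section{Introduction}
Generalized degrees of freedom (GDoF) \cite{ETW} give a tractable approximation to the capacity of a wireless network. When the channel state information at the transmitters (CSIT) has finite precision, the aligned images bounds of Davoodi and Jafar \cite{DJ16,DJ17} rule out many fragile schemes, and simple schemes become competitive. The simplest is power control with interference treated as noise (TIN). It is natural to ask how much better the transmitters can do if they cooperate fully, turning the interference channel (IC) into a MISO broadcast channel (BC).

Three nested regimes of channel strengths have been studied. In the TIN regime of Geng et al.\ \cite{Geng}, TIN is GDoF optimal for the IC. In the CTIN regime of Yi and Caire \cite{YC}, the region achieved by TIN is convex. In the SLS regime of Davoodi and Jafar \cite{DJ19}, simple layered superposition is GDoF optimal for the BC with up to three users. To compare the two kinds of schemes in large asymmetric networks, Chan, Wang and Jafar \cite{CWJ} introduced the extremal sum-GDoF gain over a regime $\mathcal A$,
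\begin{align}
\eta_K(\mathcal A)=\sup_{[\alpha]_{K\times K}\in\mathcal A\setminus\{0\}}\frac{\mathcal D_{\Sigma,\bc}}{\mathcal D_{\Sigma,\tina}}.
\end{align}
Their main result is that this gain is $\Theta(\log K)$ in the SLS regime, although it is only $3/2$ in the TIN regime and $2-1/K$ in the CTIN regime. Joudeh and Caire \cite{JC} carried these values over to cellular networks.

The only proof of the $K$ user logarithmic upper bound that we know is the one in \cite{CWJ}. It starts from the description of the TIN region by cycle inequalities \cite{Geng}. Using linear programming duality, a case analysis, a continuity argument and the work of Sun and Jafar \cite{SJ}, it shows that the sum-GDoF of each TIN polyhedron is given by a partition of the users into cycles. It then merges cycles over logarithmically many rounds, much as in the traveling salesman algorithm of \cite{FGM}, and applies a BC converse to the final cycle.

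Our observation is that \emph{the cooperative code itself supplies the powers for TIN}. Let $p_i$ be the normalized entropy of the signal at Receiver $i$, and let Transmitter $i$ use the power at which it reaches Receiver $i$ with exponent $p_i$. The exponent $\rho_{ij}$ by which this signal exceeds the interference from Transmitter $j$ has a second meaning: about any set of messages, Receiver $j$ knows at most $\rho_{ij}$ GDoF less than Receiver $i$. Noise is treated as one more receiver, which knows nothing. Among any $k$ users, one gets at most $\mathcal D_{\Sigma,\tina}/k$ from TIN, so its messages can be passed to another receiver at that cost. Summing over $k$ gives
\begin{align}
\mathcal D_{\Sigma,\bc}\le\Big(1+\frac12+\cdots+\frac1K\Big)\mathcal D_{\Sigma,\tina}.
\end{align}
The same powers give the two constant gains, and also the optimality of TIN for the IC in the CTIN regime, another result of \cite{CWJ}.

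The converse tools that we import are the deterministic model and the two-receiver entropy inequality of \cite{DJ16,DJ17}, both of which \cite{CWJ} imports as well. Greedy choices whose costs add up to a harmonic sum are standard in approximation algorithms \cite{WS}. The constructions for the lower bounds are due to \cite{CWJ}. We alter the strengths in their binary tree network slightly, and replace their recursive analysis of TIN on it by a count of disjoint balls.

Sections \ref{sec:model} and \ref{sec:def} give the model and definitions, and Section \ref{sec:lemmas} proves the two lemmas on which the upper bounds rest. Sections \ref{sec:opt} and \ref{sec:const} treat the TIN and CTIN regimes. Section \ref{sec:sls} proves the logarithmic law and can be read directly after Section \ref{sec:lemmas}. Section \ref{sec:conc} concludes. Appendix \ref{app:cyc}, which is used nowhere else, recovers the cyclic partition theorem.

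\emph{Notations:} We write $[a:b]=\{a,\dots,b\}$, $[K]=[1:K]$, $(x)^+=\max(x,0)$ and $W_A=(W_k)_{k\in A}$. The statement $f=\Theta(g)$ means that $f/g$ eventually lies between two positive constants.\footnote{The notation paragraph of \cite{CWJ} phrases $\Theta$ in terms of a limit. The proof there establishes two-sided bounds, and so does ours.}

\section{System Model}\label{sec:model}
Receiver $k\in[K]$ wants the message $W_k$ and observes
\begin{align}
Y_k(t)=\sum_{l=1}^K\bar P^{\alpha_{kl}}G_{kl}(t)X_l(t)+Z_k(t),\qquad t\in[T],
\end{align}
where $\bar P=\sqrt P$, the complex inputs have at most unit power, and $Z_k(t)$ is unit variance Gaussian noise. The messages are independent and uniform. The strengths $\alpha_{kl}\ge0$ are known to everyone, and in all our regimes $\alpha_{kk}\ge\max(\alpha_{kl},\alpha_{lk})$.

The collection $\mathcal G$ of coefficients $G_{kl}(t)$ is known to the receivers and is independent of the messages and inputs. As in \cite{DJ17}, the magnitudes of the coefficients are bounded away from zero and infinity. Any $m$ of their real and imaginary parts, given finitely many others, have joint density at most $f_{\max}^m$ for a constant $f_{\max}$.

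In the IC, Transmitter $k$ encodes $W_k$ independently of the other transmitters. In the BC all messages are encoded jointly. The regions $\mathcal D_\ic$ and $\mathcal D_\bc$ consist of the limits $d_k=\lim_{P\to\infty}R_k(P)/\log P$ of achievable rates. A subscript $\Sigma$ denotes the largest value of $\sum_kd_k$ over a region.

\subsection{Deterministic Model}
Let the inputs $\bar X_l(t)$ have real and imaginary parts in $[0:\lceil\bar P^{\alpha_{ll}}\rceil]$. For a vector $\lambda$ with $0\le\lambda_l\le\alpha_{ll}$, put
\begin{align}
\bar Y_k^{\lambda}=\Big(\sum_{l=1}^K\big\lfloor\bar P^{\lambda_l-\alpha_{ll}}G_{kl}(t)\bar X_l(t)\big\rfloor\Big)_{t\in[T]},
\end{align}
rounding real and imaginary parts separately. In the deterministic model, Receiver $k$ observes $\bar Y_k$, which is $\bar Y_k^\lambda$ with $\lambda_l=\alpha_{kl}$. For both the IC and the BC, the GDoF region of this model contains that of the Gaussian model \cite{DJ16,DJ17}. We use the aligned images inequality in the following form, which is also the form used in \cite{CWJ}.

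\begin{lemma}[Davoodi and Jafar, Lemma 1 in the journal version of \cite{DJ17}]\label{lem:ai}
For any such vectors $\lambda,\nu$, distinct $i,j\in[K]$, any $A\subset[K]$ and any code, cooperative or not,
\begin{align}
H(\bar Y_j^\lambda\mid W_A,\mathcal G)-H(\bar Y_i^\nu\mid W_A,\mathcal G)\le\max_{l\in[K]}(\lambda_l-\nu_l)^+\,T\log P+T\,o(\log P).
\end{align}
\end{lemma}

\subsection{Normalized Entropies}\label{sec:h}
Given $d$ in $\mathcal D_\bc$ or $\mathcal D_\ic$, fix a sequence of codes for the corresponding deterministic model, with $P\to\infty$, $R_k/\log P\to d_k$ and vanishing error probability. Define
\[
h(U\mid V)=\lim\frac{H(U\mid V,\mathcal G)}{T\log P},
\]
and define $h(U)$ likewise. We use only finitely many of these ratios and each is bounded, so all the limits exist along a subsequence. The function $h$ inherits the chain rule and the usual entropy inequalities. Moreover,
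\begin{align}
h(W_A)=\sum_{k\in A}d_k,\qquad h(W_k\mid\bar Y_k)=0,\qquad h(\bar Y_k)\le\alpha_{kk}.\label{eq:basic}
\end{align}
The second relation follows from Fano's inequality. The third holds because each symbol of $\bar Y_k$ takes $O(P^{\alpha_{kk}})$ values.

\section{Definitions}\label{sec:def}
\begin{definition}[TIN, CTIN and SLS Regimes]
Each regime consists of the nonnegative matrices that satisfy the following condition for all $i,j,k\in[K]$ with $i\notin\{j,k\}$.
\begin{align*}
\mathcal A_\tin:&\quad\alpha_{ii}\ge\alpha_{ik}+\alpha_{ji},\\
\mathcal A_\ctin:&\quad\alpha_{ii}\ge\max(\alpha_{ij}+\alpha_{ji},\ \alpha_{ik}+\alpha_{ji}-\alpha_{jk}),\\
\mathcal A_\sls:&\quad\alpha_{ii}\ge\max(\alpha_{ij},\ \alpha_{ki},\ \alpha_{ik}+\alpha_{ji}-\alpha_{jk}).
\end{align*}
\end{definition}
Thus $\mathcal A_\tin\subset\mathcal A_\ctin\subset\mathcal A_\sls$. Every network below lies in $\mathcal A_\sls$, where rearranging the condition gives
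\begin{align}
\max_{l\in[K]}(\alpha_{jl}-\alpha_{il})^+=\alpha_{jj}-\alpha_{ij},\qquad i\ne j.\label{eq:sls}
\end{align}

\begin{definition}[$\mathcal D_\tina$]
The region $\mathcal D_\tina$ consists of the nonnegative tuples $d$ for which there are transmit powers $P^{r_i}$, $r_i\in[-\infty,0]$, such that
\begin{align}
d_i\le\Big(\alpha_{ii}+r_i-\max_{j\ne i}(\alpha_{ij}+r_j)^+\Big)^+,\qquad i\in[K].\label{eq:tin}
\end{align}
\end{definition}
This is the region achieved by TIN. By \cite{Geng} it is the same as the union of polyhedra with which \cite{CWJ} works. For the lower bounds we note that \eqref{eq:tin} implies $d_i\le\alpha_{ii}$ and
\begin{align}
d_i\le\alpha_{ii}-\alpha_{ij}+r_i-r_j\qquad\text{whenever }i\ne j\text{ and }d_i,d_j>0.\label{eq:pair}
\end{align}
Adding users all of whose links have strength zero preserves each regime, leaves $\mathcal D_{\Sigma,\tina}$ unchanged and does not decrease $\mathcal D_{\Sigma,\bc}$. We call this \emph{padding}.

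\begin{definition}[Margins $\rho_{ij}$]
For the codes fixed in Section \ref{sec:h}, let $p_i=h(\bar Y_i)$. Add a Receiver $0$ that has no message and a constant output $\bar Y_0$, so that $p_0=0$. For distinct $i,j\in[K]$, define
\begin{align}
\rho_{i0}=p_i,\qquad\rho_{ij}=p_i-p_j+\alpha_{jj}-\alpha_{ij}.\label{eq:rho}
\end{align}
\end{definition}

\section{Two Meanings of the Margins}\label{sec:lemmas}
The first lemma reads the margins as signal to interference exponents. The second reads them as bounds on lost information.

\begin{lemma}[Power Control]\label{lem:power}
For every $S\subset[K]$, TIN simultaneously gives each user $i\in S$ at least $\min_{j\in(S\cup\{0\})\setminus\{i\}}\rho_{ij}$ GDoF. In particular,
\begin{align}
\sum_{i\in S}\ \min_{j\in(S\cup\{0\})\setminus\{i\}}\rho_{ij}\le\mathcal D_{\Sigma,\tina}.
\end{align}
\end{lemma}
\begin{proof}
Switch off the users outside $S$. For $i\in S$ take $r_i=p_i-\alpha_{ii}$, which is at most $0$ by \eqref{eq:basic}. Then $\alpha_{ii}+r_i=\rho_{i0}$ and $(\alpha_{ii}+r_i)-(\alpha_{ij}+r_j)=\rho_{ij}$. Substitute these in \eqref{eq:tin}.
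\end{proof}

\begin{lemma}[Tree Bound]\label{lem:tree}
The margins are nonnegative. For any tree on $[0:K]$ rooted at $0$, in which $f(i)$ denotes the parent of $i$,
\begin{align}
\sum_{i=1}^Kd_i\le\sum_{i=1}^K\rho_{i,f(i)}.
\end{align}
\end{lemma}
\begin{proof}
The chain rule gives $h(W_A\mid\bar Y_k)=h(W_A)+h(\bar Y_k\mid W_A)-p_k$. So for $i\in[K]$ and $j\in[0:K]\setminus\{i\}$,
\begin{align}
h(W_A\mid\bar Y_j)-h(W_A\mid\bar Y_i)=p_i-p_j+h(\bar Y_j\mid W_A)-h(\bar Y_i\mid W_A)\le\rho_{ij}.\label{eq:pass}
\end{align}
The inequality is immediate for $j=0$, and otherwise follows from Lemma \ref{lem:ai} and \eqref{eq:sls}. Taking $A=\emptyset$ shows that $\rho_{ij}\ge0$.

Let $A_j\subset[K]$ be the set of users in the subtree rooted at $j$, and put $e_j=h(W_{A_j}\mid\bar Y_j)$. Receiver $j$ decodes its own message, if it has one. Subadditivity and \eqref{eq:pass} therefore give
\[
e_j\le\sum_{i:f(i)=j}h(W_{A_i}\mid\bar Y_j)\le\sum_{i:f(i)=j}(e_i+\rho_{ij}).
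\]
Sum over $j\in[0:K]$. The terms $e_1,\dots,e_K$ cancel, and $e_0=h(W_{[K]})=\sum_id_i$.
\end{proof}

When the tree is a path ending at $0$, the $p_i$ telescope and one recovers the BC bound used in \cite{CWJ}, a special case of the converse bounds of \cite{DJ19}. For a general tree the $p_i$ do not cancel. They do not have to, because Lemma \ref{lem:power} involves the same $p_i$.

\section{Optimality of TIN in the CTIN Regime}\label{sec:opt}
\begin{theorem}[Theorem 4.1 of \cite{CWJ}]\label{thm:opt}
If $[\alpha]_{K\times K}\in\mathcal A_\ctin$, then $\mathcal D_\ic=\mathcal D_\tina$.
\end{theorem}
\subsection{Proof of Theorem \ref{thm:opt}}
Let $d\in\mathcal D_\ic$. By \eqref{eq:basic} and the chain rule, $d_i=p_i-h(\bar Y_i\mid W_i)\le\rho_{i0}$. Let $\nu$ be the $i$th row of $[\alpha]$ with its $i$th entry replaced by $0$. The transmitters are independent, so $h(\bar Y_i\mid W_i,\bar X_i)$ is the normalized entropy of the interference at Receiver $i$. That interference differs from $\bar Y_i^\nu$ by a term with $O(1)$ possible values per symbol. Hence, for $j\in[K]\setminus\{i\}$,
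\[
h(\bar Y_i\mid W_i)\ge h(\bar Y_i^\nu)\ge p_j-\max(\alpha_{ji},\ \alpha_{jj}-\alpha_{ij})=p_j-(\alpha_{jj}-\alpha_{ij}).
\]
The second step uses Lemma \ref{lem:ai} and \eqref{eq:sls}, and the third uses the CTIN condition. Thus $d_i\le\rho_{ij}$ for every $j\in[0:K]\setminus\{i\}$, and Lemma \ref{lem:power} with $S=[K]$ gives $d\in\mathcal D_\tina$. The reverse inclusion holds because TIN is a scheme for the IC. \hfill$\square$

\section{Extremal Gain in the TIN and CTIN Regimes}\label{sec:const}
\begin{theorem}[Theorems 5.1 and 6.1 of \cite{CWJ}]\label{thm:const}
For $K\ge2$,
\begin{align}
\eta_K(\mathcal A_\tin)=\frac32,\qquad\eta_K(\mathcal A_\ctin)=2-\frac1K,
\end{align}
and both suprema are attained.
\end{theorem}
By Theorem \ref{thm:opt}, these are also the largest values of $\mathcal D_{\Sigma,\bc}/\mathcal D_{\Sigma,\ic}$.

\subsection{Proof of Theorem \ref{thm:const}: Upper Bound}
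Fix $d\in\mathcal D_\bc$. For $i\in[K]$, let $f(i)$ minimize $\rho_{ij}$ over $j\in[0:K]\setminus\{i\}$, and put $t_i=\rho_{i,f(i)}\ge0$. Lemma \ref{lem:power} gives $\sum_it_i\le\mathcal D_{\Sigma,\tina}$. The cycles of the map $f$ are disjoint. Redirecting one user $i$ of each cycle to $0$ produces a tree, and each redirection increases the sum of margins by $p_i-t_i$. By Lemma \ref{lem:tree}, it suffices to find in each cycle $C$ a user for which this increase is at most $(1-1/K)\tau$ in the CTIN regime, or $\tau/2$ in the TIN regime, where $\tau=\sum_{i\in C}t_i$.

Label the cycle $1,\dots,m$ so that $f(k)=k+1$, with indices modulo $m$, and so that $t_1$ is largest. The $p_k$ cancel in $\tau$. Applying the CTIN condition to the term $k=1$, and \eqref{eq:sls} with $l=1$ to the others, we get
\[
\tau=\sum_{k=1}^m(\alpha_{k+1,k+1}-\alpha_{k,k+1})\ge\alpha_{21}+\sum_{k=2}^m(\alpha_{k+1,1}-\alpha_{k1})=\alpha_{11}\ge p_1.
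\]
Since $t_1\ge\tau/K$, we have $p_1-t_1\le(1-1/K)\tau$.

For the TIN regime, \eqref{eq:basic} and \eqref{eq:rho} give $p_k-t_k\le\alpha_{k,k+1}$. The increases for users $1$ and $m$ thus add up to at most $\alpha_{12}+\alpha_{m1}\le\alpha_{11}\le\tau$, so one of them is at most $\tau/2$. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:const}: Lower Bound}
We use the network of \cite{CWJ}, given by $\alpha_{ij}=K-c_{ij}$ with $c_{ij}=(i-j)\bmod K$. It lies in $\mathcal A_\ctin$ because $c_{ij}+c_{ji}=K$ for $i\ne j$ and $c_{jk}\le c_{ji}+c_{ik}$.

Under TIN a single user gets at most $K$. If several users have $d_i>0$, add \eqref{eq:pair} over them, taking $j$ to be the previous such user in cyclic order. The $r_i$ cancel and the $c_{ij}$ add up to $K$. So $\mathcal D_{\Sigma,\tina}\le K$.

With cooperation, send $X_j=(U+\bar P^{1-K}V_j)/\sqrt2$, where the independent unit power Gaussian codewords $U$ and $V_j$ carry $K-1$ and $1$ GDoF. Receiver $i$ hears $U$ with power exponent $K$, $V_i$ with exponent $1$, and everything else with exponent at most $0$. It decodes $U$ and then $V_i$, so $\mathcal D_{\Sigma,\bc}\ge2K-1$.

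For $K=2$ this network lies in $\mathcal A_\tin$, and padding it gives the ratio $3/2$ for every $K\ge2$. \hfill$\square$

\section{Extremal Gain in the SLS Regime}\label{sec:sls}
\begin{theorem}[Theorem 7.1 of \cite{CWJ}, with a smaller upper bound]\label{thm:sls}
For $K\ge2$,
\begin{align}
\frac{\lfloor\log_2K\rfloor+2}{4}\le\eta_K(\mathcal A_\sls)\le\sum_{k=1}^K\frac1k.
\end{align}
In particular, $\eta_K(\mathcal A_\sls)=\Theta(\log K)$.
\end{theorem}
The upper bound is at most $1+\ln K$, so it is below the bound $2+\log_2(K-1)$ of \cite{CWJ} for every $K\ge2$. The lower bound is the same as theirs.

\subsection{Proof of Theorem \ref{thm:sls}: Upper Bound}
Fix $d\in\mathcal D_\bc$ and start with $S=[K]$. While $S$ is nonempty, Lemma \ref{lem:power} provides $i\in S$ and $j\in(S\cup\{0\})\setminus\{i\}$ with $\rho_{ij}\le\mathcal D_{\Sigma,\tina}/|S|$. Set $f(i)=j$ and remove $i$ from $S$. The parent of each user is either $0$ or a user removed later, so $f$ defines a tree rooted at $0$. By Lemma \ref{lem:tree},
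\[
\sum_{i=1}^Kd_i\le\sum_{i=1}^K\rho_{i,f(i)}\le\Big(\frac1K+\frac1{K-1}+\cdots+1\Big)\mathcal D_{\Sigma,\tina},
\]
which is the upper bound. \hfill$\square$

\subsection{Proof of Theorem \ref{thm:sls}: Lower Bound}
By padding we may assume $K=2^n$. The extra receiver plays no part here, so label the users by $[0:K-1]$. Put
\begin{align}
\alpha_{ij}=K-(i\oplus j),
\end{align}
where $i\oplus j$ is the bitwise exclusive or, read as an integer. Since $a\oplus b\le a+b$, the function $i\oplus j$ is a metric. Its nonnegativity and triangle inequality give the SLS condition.

Consider any $d\in\mathcal D_\tina$. For each user with $d_i>0$, form the ball
\[
B_i=\{x\in[0:K-1]:x\oplus i<d_i/2\}.
\]
Adding \eqref{eq:pair} for $(i,j)$ and $(j,i)$ gives $d_i+d_j\le2(i\oplus j)$, so the balls are disjoint by the triangle inequality. Since $x\mapsto x\oplus i$ permutes $[0:K-1]$ and $d_i\le K$, we have $|B_i|=\lceil d_i/2\rceil$. Hence $\sum_id_i/2\le K$, and $\mathcal D_{\Sigma,\tina}\le2K$.

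For the BC we use the layered scheme of \cite{CWJ}. At each level $\ell\in[0:n]$, group the users into $K/2^\ell$ blocks according to $\lfloor i/2^\ell\rfloor$. Give each block an independent unit power Gaussian codeword, carrying information for one of its members. The codeword carries $1$ GDoF if $\ell=0$, and $2^{\ell-1}$ GDoF otherwise. Every antenna in the block sends it with power $P^{2^\ell-K}/(n+1)$, so the power constraints hold.

The copy sent by antenna $j$ reaches Receiver $i$ with exponent $2^\ell-(i\oplus j)$. If $i$ is outside the block, then $i\oplus j\ge2^\ell$ and this exponent is at most $0$. If $i$ is inside, the copy with $j=i$ has exponent $2^\ell$ and strictly dominates the others. Above the noise level, Receiver $i$ thus hears only the codewords of its own blocks, with exponents $2^n,2^{n-1},\dots,1$. The gaps in the sequence $2^n,\dots,2,1,0$ are exactly the GDoF that these codewords carry, so it decodes them successively. Therefore
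\[
\mathcal D_{\Sigma,\bc}\ge K+\sum_{\ell=1}^n\frac K{2^\ell}\,2^{\ell-1}=K\Big(1+\frac n2\Big),
\]
and the ratio is at least $(n+2)/4$. \hfill$\square$

\section{Conclusion}\label{sec:conc}
To compare cooperation with TIN, one need not optimize either scheme. The received entropies of a cooperative code determine one vector of powers. In the SLS regime, TIN with these powers on a suitable subset of users achieves at least a $1/(1+\ln K)$ fraction of the sum-GDoF of that code. Theorem \ref{thm:sls} places $\eta_K(\mathcal A_\sls)/\ln K$ asymptotically between $1/(4\ln2)$ and $1$. We leave open whether this ratio converges, and to what value.

\appendix
\section{Cyclic Partitions in the SLS Regime}\label{app:cyc}
Although we did not need the cyclic partition theorem of \cite{CWJ}, it is of interest in its own right, so we include a proof. The link with the assignment problem comes from \cite{SJ,YC}, and the distinction by cycle length follows \cite{CWJ}. Allowing negative coordinates lets us omit their strict regime and continuity argument.

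For $i\ne j$ put $\delta_{ij}=\alpha_{ii}-\alpha_{ji}$. By \eqref{eq:sls}, these numbers are nonnegative and obey the triangle inequality. For a cycle $\pi=(i_1,\dots,i_m)$ of distinct users, let $\Delta_\pi=\delta_{i_1i_2}+\cdots+\delta_{i_mi_1}$ if $m>1$, and $\Delta_\pi=\alpha_{i_1i_1}$ if $m=1$.

\begin{theorem}[Theorem A.1 of \cite{CWJ}]
Let $[\alpha]_{K\times K}\in\mathcal A_\sls$ and $S\subset[K]$. Let $\mu$ be the least value of $\sum_\pi\Delta_\pi$ over partitions of $S$ into cycles. Then $\mu$ is the maximum of $\sum_{i\in S}d_i$ over all $d\ge0$ that satisfy $\sum_{i\in\pi}d_i\le\Delta_\pi$ for every cycle $\pi$ in $S$.
\end{theorem}
\begin{proof}
Every real vector satisfying the cycle inequalities has sum at most $\mu$. Assignment duality \cite{Kuhn} states that for any real square matrix $(c_{ij})$ there are reals $a_i,b_j$ with $a_i+b_j\le c_{ij}$ and $\sum_i(a_i+b_i)=\min_\sigma\sum_ic_{i\sigma(i)}$, the minimum being over permutations. Apply it with $c_{ii}=\alpha_{ii}$ and $c_{ij}=\delta_{ij}$ for $i\neq j$. Then $d_i=a_i+b_i$ satisfies the cycle inequalities and has sum $\mu$.

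In the compact set of real vectors with these two properties, choose $d$ minimizing $\sum_i(-d_i)^+$. Suppose $d_k<0$. The inequality for the cycle $(k)$ is slack. So is the inequality for any cycle of length at least $3$ through $k$, because deleting $k$ increases its left side and does not increase its right side. At most one $2$-cycle through $k$ is tight, since tightness of both $(k,i)$ and $(k,j)$ would give
\[
d_i+d_j=\Delta_{(k,i)}+\Delta_{(k,j)}-2d_k>\Delta_{(i,j)}.
\]
If none is tight, we can increase $d_k$ and exceed $\mu$, which is impossible. If $(k,i)$ is tight, then $d_i>0$. Moving a small amount from $d_i$ to $d_k$ then preserves all the inequalities and the sum, and reduces $\sum_i(-d_i)^+$. This contradiction shows that $d\ge0$.
\end{proof}

\end{document}
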